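# An elementary proof of the Radford–Schneider classification by dominant characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radford and Schneider proved that the finite-dimensional simple modules of the pointed Hopf algebra $U(\mathcal D,\lambda)$, for a generic datum $\mathcal D$ of finite Cartan type, are parametrized by dominant characters. We prove this directly from the defining relations, using one commutation formula and the positive definiteness of the symmetrized Cartan matrix. Their theorem on twisted tensor products follows as a corollary. The proof quotes no result on quantum groups, Lie algebras or root systems. It works in every characteristic, and it shows that the Serre relations can be omitted without changing the answer.

## 1. Statement and context

### 1.1. The theorem

Let $k$ be an algebraically closed field of any characteristic. Let $\Gamma$ be an abelian group, $\widehat\Gamma=\operatorname{Hom}(\Gamma,k^\times)$, and $\mathbb N=\{0,1,\dots\}$.

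Let $(a_{ij})_{i,j\in I}$ be a Cartan matrix of finite type. Thus it is an integer matrix with $a_{ii}=2$, with $a_{ij}\le 0$ for $i\ne j$, with $a_{ij}=0\Leftrightarrow a_{ji}=0$, and with positive principal minors. Write $i\sim j$ if $i$ and $j$ lie in the same connected component of the Dynkin diagram.

A *generic datum* $\mathcal D$ consists of this matrix and of elements $g_i\in\Gamma$, $\chi_i\in\widehat\Gamma$ such that, with $q_{ij}=\chi_j(g_i)$ and $q_i=q_{ii}$,
$$q_{ij}q_{ji}=q_i^{a_{ij}},\qquad\text{and no } q_i \text{ is a root of unity.}$$
*Linking parameters* are scalars $\lambda_{ij}$ $(i\not\sim j)$ such that $\lambda_{ji}=-q_{ji}\lambda_{ij}$, and $\lambda_{ij}=0$ unless $\chi_i\chi_j=1$ and $g_ig_j\ne1$. The vertices $i,j$ are *linked* if $\lambda_{ij}\ne0$.

Put $D_i(y)=x_iy-g_iyg_i^{-1}x_i$. The algebra $U=U(\mathcal D,\lambda)$ of Andruskiewitsch and Schneider [AS] is generated by the group algebra $k\Gamma$ and elements $x_i$ $(i\in I)$, subject to

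- **(R1)** $gx_i=\chi_i(g)x_ig$ for $g\in\Gamma$;
- **(R2)** $x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j)$ for $i\not\sim j$;
- **(R3)** $D_i^{1-a_{ij}}(x_j)=0$ for $i\sim j$, $i\ne j$.

Let $\widetilde U$ be the algebra defined by (R1) and (R2) alone.

A *splitting* is a partition $I=I^-\sqcup I^+$ into two unions of components, called *sides*, such that linked vertices lie on opposite sides. Splittings exist by Lemma 1. Fix any one.

A character $\chi\in\widehat\Gamma$ is *dominant* if, for each linked pair $i\in I^-$, $j\in I^+$, there is $m_i\in\mathbb N$ with
$$q_i^{m_i}\chi(g_ig_j)=1.$$
A *highest weight vector of weight $\chi$* is a vector $e\neq0$ with $ge=\chi(g)e$ for all $g\in\Gamma$ and $x_je=0$ for all $j\in I^+$. Write $\operatorname{Irr}$ for the set of isomorphism classes of finite-dimensional simple left modules.

Section 3 constructs a simple $U$-module $L(\chi)$ for every $\chi\in\widehat\Gamma$. Section 6 checks that it is the module so denoted in [RS].

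**Theorem A.**

1. *The map $\chi\mapsto[L(\chi)]$ is a bijection from the set of dominant characters onto $\operatorname{Irr}U(\mathcal D,\lambda)$.*
2. *A finite-dimensional simple module is isomorphic to $L(\chi)$ if and only if it contains a highest weight vector of weight $\chi$.*
3. *Both statements also hold for $\widetilde U$.*

In characteristic zero, (1) and (2) are the main theorem of Radford and Schneider [RS, Theorem 3.7]. Its version for twisted tensor products, [RS, Theorem 2.8], is Theorem B in Section 6. Their supplement on roots of unity is a separate result and is not treated here.

### 1.2. Earlier proofs

The proof in [RS] realizes $U$ as a quotient of a cocycle twist of a tensor product of two Hopf algebras. It applies the theory of the companion paper [RS2] and reduces to a nondegenerate pairing. To prove finite-dimensionality, it twists the braiding to Drinfeld–Jimbo type and identifies a Nichols algebra with $U_q^-(\mathfrak g)$ by theorems of Lusztig and Rosso [L, R]. It then quotes the finite-dimensionality theorem for $U_q(\mathfrak g)$, from [L, 6.3.4] or [J, 5.9].

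Later treatments prove more in other directions and also rest on structure theory.

- Andruskiewitsch, Radford and Schneider [ARS] extend Lusztig's theory, including complete reducibility, to data in which every vertex is linked. They use a Drinfeld double, a bilinear form and a Casimir operator. A Levi-type decomposition relates general data to these.
- Hu, Pei and Rosso [HPR] develop integrable highest weight modules for multiparameter quantum groups, starting from a Hopf pairing and a triangular decomposition.
- Azam, Yamane and Yousofzadeh [AYY] classify the finite-dimensional simple modules of generalized quantum groups by means of Weyl groupoids.

The most elementary earlier argument I know is the textbook proof for the special case $U_q(\mathfrak g)$ [J, Chapters 2, 4, 5]. It uses the triangular decomposition, the finite-dimensional representation theory of $U_q(\mathfrak{sl}_2)$, and the Weyl group.

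### 1.3. What is new

The contribution is a direct proof of the full theorem that needs none of this machinery, including the three textbook tools just listed. The replacements are as follows.

- One homomorphism to $\mathbb R$ supplies the splitting, the Euclidean form and the nilpotence needed to find highest weight vectors. No comparison with a one-parameter quantum group is made.
- The module $L(\chi)$ is built on a free algebra. The same argument shows that the Serre elements and the unlinked generators annihilate it. No basis theorem or reduction to linked vertices is needed.
- Finite-dimensionality follows by walking to the end of a string and back, which confines the degrees of $L(\chi)$ to a ball.

One formula, Lemma 2, serves for the Serre relations and for both the necessity and the sufficiency of dominance. Part (3) of Theorem A and the extension to positive characteristic go beyond [RS] at no extra cost.

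The ingredients have classical ancestors. Building highest weight modules on a free algebra goes back to Chevalley and Harish-Chandra; see [Jac, Chapter VII]. The rank-one formula is standard. So is the use of the adjoint action for Serre relations and local nilpotence [K, Chapter 3]. Inequality (4) below is the classical bound on the lengths of weights [K, Proposition 11.4], usually deduced from Weyl group invariance. The last step of Proposition 6 is a Nakayama-type argument; compare [MN, Section 2]. For ordinary quantum groups, the Serre relations are known to be automatic on integrable modules [KMPY, Appendix B]. All of the facts we use are proved below.

## 2. Two lemmas

The subgroup of $k^\times$ generated by the $q_i$ is finitely generated, so its quotient by torsion embeds in $(\mathbb R,+)$. This gives a homomorphism $\nu$ from that subgroup to $\mathbb R$ with $\nu(q_i)\ne0$ for all $i$. Put $d_i=|\nu(q_i)|$.

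From $q_i^{a_{ij}}=q_j^{a_{ji}}$ we get $a_{ij}\nu(q_i)=a_{ji}\nu(q_j)$. Hence the sign of $\nu(q_i)$ is constant on each component, and
$$(\alpha_i,\alpha_j)=d_ia_{ij}$$
defines a symmetric form on $\mathbb R^I=\bigoplus_i\mathbb R\alpha_i$. Its principal minors are positive, so it is positive definite. Write $\|\cdot\|$ for its norm.

For $\beta=\sum\beta_i\alpha_i\in\mathbb N^I$, put $\chi_\beta=\prod\chi_i^{\beta_i}$ and $g_\beta=\prod g_i^{\beta_i}$. The *height* of $\beta$ is $\sum\beta_i$.

**Lemma 1.** *If $i$ and $j$ are linked, then $q_{ji}=q_i=q_j^{-1}$ and*
$$\chi_l(g_ig_j)=q_i^{a_{il}}=q_l^{a_{li}}\qquad\text{for all } l\not\sim j. \tag{1}$$
*Each vertex is linked to at most one vertex, and a splitting exists.*

*Proof.* For $l\not\sim j$ we have $q_{jl}=q_{lj}^{-1}=q_{li}$, because $a_{jl}=0$ and $\chi_j=\chi_i^{-1}$. So $\chi_l(g_ig_j)=q_{il}q_{li}$, which is (1). Taking $l=i$ gives $q_{ji}=q_i$. Also $q_j=\chi_i(g_j)^{-1}=q_{ji}^{-1}$.

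If $j$ and $l$ are both linked to $i$, then $\chi_j=\chi_l$ and $q_j=q_l$. Thus $q_j^{a_{jl}}=q_{jl}q_{lj}=q_j^2$, so $a_{jl}=2$ and $j=l$.

Finally, the partition of $I$ by the sign of $\nu(q_i)$ is a splitting. ∎

We continue with an arbitrary fixed splitting. If $i$ is linked, write $i'$ for its partner and put $G_i=G_{i'}=g_ig_{i'}$. A generator $x_i$, or a word in these generators, is *positive* if all its indices lie in $I^+$, and *negative* if they all lie in $I^-$. The empty word is both.

Let $\mathcal A$ be the algebra defined by (R1) and by those relations (R2) in which $i,j$ lie on opposite sides. There are surjections $\mathcal A\to\widetilde U\to U$. The relations (R2) for $(i,j)$ and for $(j,i)$ are scalar multiples of each other.

**Lemma 2.** *Let $i$ be a linked vertex on either side. Let $w$ be a vector in an $\mathcal A$-module with $x_{i'}w=0$ and $G_iw=cw$, where $c\in k$. Let $n\in\mathbb N$.*

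*(a) If $q_i^nc=1$, then $x_{i'}x_i^{n+1}w=0$.*

*(b) If $x_i^nw\ne0$ and $x_i^{n+1}w=0$, then $q_i^nc=1$.*

*Proof.* Put $q=q_i$. By Lemma 1, $x_{i'}x_i=qx_ix_{i'}+\lambda_{i'i}(1-G_i)$ and $G_ix_i=q^2x_iG_i$. Moving $x_{i'}$ to the right gives
$$x_{i'}x_i^{n+1}w=\lambda_{i'i}\sum_{s=0}^nq^s\bigl(1-q^{2(n-s)}c\bigr)x_i^nw=\lambda_{i'i}\,\frac{1-q^{n+1}}{1-q}\,(1-q^nc)\,x_i^nw.$$
The first two factors on the right are nonzero. ∎

## 3. The module $L(\chi)$

Fix $\chi\in\widehat\Gamma$. Let $M$ be the free algebra on the negative generators, graded by $\deg x_i=\alpha_i$. Each homogeneous component $M_\beta$ is finite-dimensional.

Let the negative generators act on $M$ by left multiplication, and let $\Gamma$ act on $M_\beta$ by the character $\chi\chi_\beta$. For $j\in I^+$, define the action of $x_j$ on words recursively:
$$x_j\cdot1=0,\qquad x_j\cdot(x_iw)=q_{ji}\,x_i(x_j\cdot w)+\lambda_{ji}(1-g_ig_j)\cdot w\qquad(i\in I^-).$$
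By induction, $x_j$ acts as zero if $j$ is unlinked, and it is homogeneous of degree $-\alpha_{j'}$ otherwise. Since $\chi_j=\chi_{j'}^{-1}$ in the latter case, (R1) holds. The recursion is (R2) for opposite sides. So $M$ is an $\mathcal A$-module.

These formulas also hold when $1$ is replaced by a highest weight vector $e$ of weight $\chi$ in any $\mathcal A$-module. Hence $u\mapsto ue$ is a module map from $M$ onto $\mathcal Ae$.

Let $f:M\to k$ be the constant term, and let $R$ be the largest submodule contained in $\ker f$. The relations show that $\mathcal A$ is spanned by products $ugp$, with $u$ a negative word, $g\in\Gamma$ and $p$ a positive word. Also $f(gw)=\chi(g)f(w)$, and $f(x_iw)=0$ for $i\in I^-$. Therefore
$$R=\{w\in M: f(p\cdot w)=0\text{ for all positive words }p\}.$$
Each functional $w\mapsto f(p\cdot w)$ is nonzero on at most one $M_\beta$, so $R$ is graded. Define
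$$L=L(\chi)=M/R=\bigoplus_\beta L_\beta,$$
and let $v$ be the class of $1$. It is a highest weight vector of weight $\chi$. The functional $f$ descends to $L$, and for $w\in L$,
$$f(pw)=0\text{ for all positive words }p\quad\Longrightarrow\quad w=0. \tag{2}$$

For any $\mathcal A$-module $V$, put $V^-=\sum_{i\in I^-}x_iV$.

**Lemma 3.**

*(a) The vectors of $L$ killed by all positive generators are the multiples of $v$. The module $L$ is simple, and its isomorphism class determines $\chi$.*

*(b) Let $V$ be an $\mathcal A$-module generated by a highest weight vector $e$ of weight $\chi$, with $e\notin V^-$. Then there is a surjective module map $V\to L$ whose kernel lies in $V^-$.*

*Proof.* (a) If all positive generators kill $w$, then $w-f(w)v=0$ by (2). Thus the line $kv$, and with it $\chi$, is determined by the module.

Now let $w\ne0$ be arbitrary. Positive generators lower the height, so there is a longest positive word $p$ with $pw\ne0$. Then $pw$ is a nonzero multiple of $v$, so $w$ generates $L$.

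(b) The surjection $\pi:M\to V$, $u\mapsto ue$, maps $\ker f$ onto $V^-$. Since $e\notin V^-$, we have $\ker\pi\subseteq\ker f$, and hence $\ker\pi\subseteq R$. The induced map $V\to M/R$ has kernel $\pi(R)\subseteq V^-$. ∎

**Lemma 4.** *The following elements $S\in\mathcal A$ act as zero on $L$:*

- *$S=x_i$, where $i$ is unlinked;*
- *$S=D_i^{1-a_{il}}(x_l)$, where $i\ne l$ lie on the same side.*

*Consequently $L$ is a $U$-module.*

*Proof.* It suffices to show that $D_j(S)=0$ for every $j$ on the side opposite to $i$. Indeed, $x_jS$ is then a nonzero scalar multiple of $Sx_j$. If $i\in I^+$, it follows that $Suv\in k\,uSv=0$ for every negative word $u$, so $SL=0$. If $i\in I^-$, it follows that $f(pSw)\in k\,f(Spw)=0$ for every positive word $p$ and every $w\in L$, so $SL=0$ by (2).

For $S=x_i$ with $i$ unlinked, $D_j(S)=0$ is a relation (R2).

For the other elements we use the adjoint action: $\mathcal A$ is an $\mathcal A$-module on which $g$ acts by conjugation and $x_i$ acts by $D_i$. Here (R1) is immediate. To check (R2), take $i,j$ on opposite sides, and put $G=g_ig_j$ and $C=x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-G)$. Expanding and using $q_{ij}q_{ji}=1$ gives
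$$(D_iD_j-q_{ij}D_jD_i)(y)=Cy-GyG^{-1}C=\lambda_{ij}(y-GyG^{-1}),$$
as required.

Now put $n=-a_{il}$, so that $S=D_i^{n+1}(x_l)$.

*Suppose $j$ is linked to $i$.* Then $j$ is not linked to $l$, so $D_j(x_l)=0$. By (1), $G_ix_lG_i^{-1}=q_i^{-n}x_l$. Lemma 2(a), applied to $x_l$ in the adjoint module, gives $D_j(S)=0$.

*Suppose $j$ is not linked to $i$.* Then $D_jD_i=q_{ji}D_iD_j$, so
$$D_j(S)=q_{ji}^{n+1}\lambda_{jl}\,D_i^{n+1}(1-g_jg_l).$$
This is zero unless $j=l'$. In that case (1) gives $\chi_i(G_l)=q_i^{-n}$, and therefore
$$D_i(x_i^sG_l)=(1-q_i^{s-n})\,x_i^{s+1}G_l\qquad(s\in\mathbb N).$$
The factor vanishes at $s=n$, so $D_i^{n+1}(G_l)=0$. Since $D_i(1)=0$, again $D_j(S)=0$.

The relations $D_i^{1-a_{il}}(x_l)=0$ are (R3) when $i\sim l$. They are the remaining relations (R2) when $i\not\sim l$, because vertices on the same side are not linked. ∎

## 4. Finite dimension is equivalent to dominance

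**Proposition 5.** *The module $L(\chi)$ is finite-dimensional if and only if $\chi$ is dominant.*

*Proof.* Suppose $L$ is finite-dimensional, and let $i\in I^-$ be linked. The vectors $x_i^nv$ have different degrees, so there is a largest $n$ with $x_i^nv\ne0$. Lemma 2(b) gives $q_i^n\chi(G_i)=1$. Thus $\chi$ is dominant.

Conversely, suppose $q_i^{m_i}\chi(G_i)=1$ with $m_i\in\mathbb N$ for every linked $i\in I^-$. Put $m_i=0$ for unlinked $i\in I^-$.

*Step 1: for linked $i\in I^-$, every vector of $L$ is killed by a power of $x_i$.*

The vector $x_i^{m_i+1}v$ is killed by $x_{i'}$, by Lemma 2(a). It is killed by the other positive generators, by (R2). Its degree is nonzero, so it vanishes by Lemma 3(a).

Let $l\in I^-\setminus\{i\}$ and put $y_s=D_i^s(x_l)$. Since $x_iy_s\in y_{s+1}+k\,y_sx_i$, induction gives
$$x_i^Nx_l\in\sum_{s=0}^Nk\,y_sx_i^{N-s}.$$
By Lemma 4, $y_s$ acts as zero for $s>-a_{il}$. Thus $x_i^nw=0$ implies $x_i^{n-a_{il}}x_lw=0$. The vectors killed by a power of $x_i$ therefore form a subspace that contains $v$ and is stable under all negative generators. This subspace is $L$.

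*Step 2: the degrees of $L$ lie in a ball.*

Define $\omega\in\mathbb R^{I^-}$ by $(\omega,\alpha_i)=d_im_i$ for $i\in I^-$. For $\beta\in\mathbb N^{I^-}$ put
$$h_i(\beta)=\frac{(\omega-\beta,\alpha_i)}{d_i}=m_i-\sum_la_{il}\beta_l\in\mathbb Z.$$
By (1), for linked $i\in I^-$,
$$G_i\text{ acts on }L_\beta\text{ as }q_i^{-h_i(\beta)}. \tag{3}$$
We prove by induction on the height of $\beta$ that
$$L_\beta\ne0\quad\Longrightarrow\quad\|\omega-\beta\|\le\|\omega\|. \tag{4}$$

If $(\omega-\beta,\beta)\ge0$, in particular if $\beta=0$, this follows from
$$\|\omega\|^2=\|\omega-\beta\|^2+2(\omega-\beta,\beta)+\|\beta\|^2.$$

Otherwise there is $i\in I^-$ with $\beta_i>0$ and $h:=h_i(\beta)<0$. This $i$ is linked, because $L_\beta\ne0$ and unlinked generators act as zero.

Choose $0\ne w\in L_\beta$. By Step 1 there is a largest $s\ge0$ with $w'=x_i^sw\ne0$. Since $x_{i'}$ lowers the height, there is a largest $r\ge0$ with $x_{i'}^rw'\ne0$. We have $x_iw'=0$, and $G_iw'=q_i^{2s-h}w'$ by (3). Lemma 2(b), applied at the vertex $i'$, gives $q_i^{-r}q_i^{2s-h}=1$. Hence $r=2s-h$.

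The nonzero vector $x_{i'}^rw'$ therefore has degree
$$\gamma=\beta-(s-h)\alpha_i.$$
Since $s-h>0$, the height of $\gamma$ is smaller than that of $\beta$. Moreover
$$\|\omega-\gamma\|^2-\|\omega-\beta\|^2=2d_i(s-h)h+2d_i(s-h)^2=2d_is(s-h)\ge0.$$
By induction, $\|\omega-\beta\|\le\|\omega-\gamma\|\le\|\omega\|$. This proves (4).

A ball contains only finitely many lattice points, and each $L_\beta$ is finite-dimensional. So $L$ is finite-dimensional. ∎

## 5. There are no other simple modules

**Proposition 6.** *Every finite-dimensional simple $\widetilde U$-module $V$ contains a highest weight vector. If it contains one of weight $\chi$, then $V\cong L(\chi)$.*

*Proof.* Since $k$ is algebraically closed, the commuting operators from $\Gamma$ have a common eigenvector in $V$. Call such vectors *weight vectors*. By (R1) their span is a submodule, so they span $V$.

Let $J$ be a component and $0\ne\beta\in\mathbb N^J$. The homomorphism $\nu$ sends
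$$\chi_\beta(g_\beta)^2=\prod_{i,j\in J}(q_{ij}q_{ji})^{\beta_i\beta_j}=\prod_{i,j\in J}q_i^{a_{ij}\beta_i\beta_j}$$
to $\pm(\beta,\beta)\ne0$. Hence $\chi_\beta\ne1$.

Put $N=\dim V$. Every word of length $N$ in the $x_j$, $j\in J$, acts as zero on $V$. Otherwise, applying its letters one at a time to a suitable weight vector would give $N+1$ nonzero vectors with pairwise distinct weights.

Generators from different components on the same side commute up to nonzero scalars. Sorting letters by component, we conclude that all positive words and all negative words of length at least $N|I|$ act as zero on $V$.

Take a weight vector $w$ and a longest positive word $p$ with $pw\ne0$. Then $pw$ is a highest weight vector.

Now let $e\in V$ be any highest weight vector, of weight $\chi$. By simplicity $V=Me$. If $e\in V^-$, then $e=ue$ for some $u\in M$ with zero constant term. But such a $u$ acts nilpotently on $V$, which forces $e=0$. Thus $e\notin V^-$. Lemma 3(b) gives a surjection $V\to L(\chi)$, which is an isomorphism because $V$ is simple. ∎

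**Proof of Theorem A.** By Lemmas 3 and 4, the $L(\chi)$ are pairwise nonisomorphic simple modules over $U$, and hence over $\widetilde U$. Each $L(\chi)$ has a highest weight vector of weight $\chi$. Every simple $U$-module is a simple $\widetilde U$-module. So for either algebra, Proposition 6 proves statement (2) and shows that every finite-dimensional simple module is some $L(\chi)$. By Proposition 5, the characters that occur are exactly the dominant ones. ∎

## 6. Twisted tensor products

We recall the setting of [RS, Theorem 2.8]. Let $\Lambda,\Gamma$ be abelian groups. For $1\le i\le n$, let
$$z_i\in\Lambda,\quad\eta_i\in\widehat\Lambda,\quad g_i\in\Gamma,\quad\chi_i\in\widehat\Gamma,\quad\ell_i\in k^\times.$$
Let $\varphi:\Lambda\to\widehat\Gamma$ be a homomorphism with $\varphi(z_i)=\chi_i^{-1}$ and $\eta_i(z)=\varphi(z)(g_i)$. Assume that $q_{ij}=\eta_j(z_i)$ is generic of finite Cartan type, with Cartan matrix $(a_{ij})$.

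Let $B^-=\mathfrak B(W^-)\#k\Lambda$ and $B^+=\mathfrak B(W^+)\#k\Gamma$ be the bosonized Nichols algebras of the corresponding Yetter–Drinfeld modules, with bases $(u_i)$ and $(a_i)$. Thus
$$zu_i=\eta_i(z)u_iz,\qquad\Delta u_i=z_i\otimes u_i+u_i\otimes1,$$
$$ga_i=\chi_i(g)a_ig,\qquad\Delta a_i=g_i\otimes a_i+a_i\otimes1.$$
We use only the defining properties of a Nichols algebra: it is generated in degree one, and its primitive elements lie in degree one.

The algebra $H=(B^-\otimes B^+)^\sigma$ is the twist associated with the skew Hopf pairing $\tau$ that has the values
$$\tau(z,g)=\varphi(z)(g),\qquad\tau(z,a_j)=\tau(u_i,g)=0,\qquad\tau(u_i,a_j)=\delta_{ij}\ell_i.$$
By definition, $H$ is the space $B^-\otimes B^+$, with $B^\pm$ as subalgebras, $ua=u\otimes a$, and
$$a_{(1)}u_{(1)}\,\tau(u_{(2)},a_{(2)})=\tau(u_{(1)},a_{(1)})\,u_{(2)}a_{(2)}\qquad(u\in B^-,\ a\in B^+). \tag{5}$$

Extend $\rho\in\widehat\Lambda$ and $\chi\in\widehat\Gamma$ to algebra maps $\tilde\rho:B^-\to k$ and $\tilde\chi:B^+\to k$ that kill the $u_i$ and the $a_i$. Identify the induced module $H\otimes_{B^+}k_{\tilde\chi}$ with $B^-$. Then $L_H(\rho,\chi)$ is defined as its quotient by the largest submodule contained in $\ker\tilde\rho$.

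Call $(\rho,\chi)$ *dominant* if for each $i$ there is $m_i\in\mathbb N$ with $q_{ii}^{m_i}\rho(z_i)\chi(g_i)=1$.

**Theorem B.** *The map $(\rho,\chi)\mapsto[L_H(\rho,\chi)]$ is a bijection from the set of dominant pairs onto $\operatorname{Irr}H$.*

*Proof.* On generators, (5) reads
$$gz=zg,\qquad gu_i=\chi_i(g)^{-1}u_ig,\qquad za_j=\eta_j(z)^{-1}a_jz,$$
$$a_ju_i-q_{ij}u_ia_j=\delta_{ij}\ell_i(1-z_ig_i).$$

Form a datum over $\Lambda\times\Gamma$ with $I^-=\{1,\dots,n\}$ and $I^+=\{1',\dots,n'\}$. Give the vertex $i$ the group element $z_i$ and the character $(\eta_i,\chi_i^{-1})$. Give the vertex $i'$ the group element $g_i$ and the character $(\eta_i^{-1},\chi_i)$. Then
$$q_{ij'}=q_{ij}^{-1},\qquad q_{j'i}=q_{ij},\qquad q_{i'j'}=q_{ji}^{-1}.$$
So this is a generic datum whose Cartan matrix consists of two copies of $(a_{ij})$. Link $i$ with $i'$ by $\lambda_{i'i}=\ell_i$, and link no other pairs. This is allowed, since $\eta_i(z_i)\ne1$ implies $z_ig_i\ne1$.

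If $i\not\sim j$, the element $u_iu_j-q_{ij}u_ju_i$ is primitive of degree two in the Nichols algebra, so it vanishes. The same holds for $a_ia_j-q_{i'j'}a_ja_i$. Hence $x_i\mapsto u_i$, $x_{i'}\mapsto a_i$ defines a surjection $\widetilde U\to H$. A pair $(\rho,\chi)$ is dominant exactly when it is dominant as a character of $\Lambda\times\Gamma$. By Theorem A(3), it remains to show, for every pair, that $V=L_H(\rho,\chi)$ pulls back to the module $L((\rho,\chi))$ of Section 3.

For $z\in\Lambda$, consider the vector $y=z-\rho(z)$ of the induced module. The relations above give $a_j\cdot y=0$ and $g\cdot y=\chi(g)y$. Hence $H\cdot y=B^-y\subseteq\ker\tilde\rho$, and $y$ becomes zero in $V$. The class $e$ of $1$ is therefore a highest weight vector of weight $(\rho,\chi)$, and it generates $V$.

The functional $\tilde\rho$ descends to $V$. It kills $V^-$ but not $e$, and its kernel contains no nonzero submodule. So Lemma 3(b) applies, and the surjection it provides is an isomorphism. ∎

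**Remark.** In [RS], the $U(\mathcal D,\lambda)$-module $L(\chi)$ is defined as a module $L_H(\rho,\chi)$ over a twist $H$ that has $U(\mathcal D,\lambda)$ as a quotient. The pairing there may be degenerate. The last two paragraphs of the proof do not use nondegeneracy, so they also identify that module with our $L(\chi)$. The bijections in Theorems A and B are therefore exactly those of [RS].
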